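# Survival probability and cluster size at criticality in a planar reaction-diffusion model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a square-lattice model with the reactions $A\to\emptyset$, $A\to2A$ and $2A\to3A$. Simulations by Windus and Jensen suggested that its critical survival probability is linear in the initial cluster size at the tricritical point and nowhere else. We derive exact relations which rule out a linear law at the tricritical point they located. We then prove that their criterion becomes correct when reproduction is slow, and we find the leading departure from linearity for every cluster size. This requires the asymptotic position of the critical line, which we also determine. As a special case, the planar contact process with stirring rate $D$ has critical birth rate $1+(1+o(1))\ln D/(2\pi D)$. The constant is twice the previously known lower bound.

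---

Whether a small population survives depends on whether its members help or obstruct one another. The same competition decides the order of an absorbing phase transition. When cooperative reproduction is added to a model of directed percolation, a tricritical point separates continuous from first-order behavior, as studied numerically by Lübeck [1] and Grassberger [2].

Windus and Jensen [3] linked these two questions. In their simulations the survival probability was convex in the initial cluster size on the first-order line, concave on the continuous line, and linear at the tricritical point. They proposed a balance of births and deaths as the explanation. We know of no derivation of this result for the lattice model.

Rigorous work has concentrated on fast diffusion, where Durrett and Neuhauser [4] related such models to reaction-diffusion equations. For the contact process with stirring rate $D$, Konno [5] found the order of the correction to the critical birth rate $\lambda_{\rm c}$. The sharp constant is known in three or more dimensions [6,7]. In the plane, the best explicit result we know is that of Levit and Valesin [8], $\liminf D(\lambda_{\rm c}-1)/\ln D\ge1/(4\pi)$; see also [9].

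In this letter we show that the dependence on cluster size is governed by the displacement of the critical line from its mean field position. We first compute that displacement, which also gives the sharp planar constant, and then deduce the size dependence. The idea that collisions between relatives shift the critical point is due to earlier work [5,10,11].

***The Model:*** Each site of $\mathbb Z^2$ holds at most one particle, and each particle is updated at rate one. On an update it dies with probability $p_{\rm d}$, and otherwise selects a neighboring site. If that site is empty, the particle moves there, leaving an offspring behind with probability $k>0$. If it is occupied, then with probability $p_{\rm b}$ the particle sends an offspring to one of its three other neighbors, chosen at random, provided the target is empty. This is the model of Ref. [3] in continuous time.

We divide all rates by $k(1-p_{\rm d})$ and put
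$$r=\frac{p_{\rm d}}{k(1-p_{\rm d})},\qquad a=\frac{p_{\rm b}}k,\qquad D=\frac{1-k}{4k},\qquad \varepsilon=\frac{\ln D}{2\pi D}.$$
Particles now die at rate $r$, and neighboring sites exchange their contents at rate $D$. A particle at $x$ with $m_x$ occupied neighbors gives birth on each empty neighbor at rate $\frac14+\frac a{12}m_x$. Its total birth rate is therefore
$$b(m_x)=1-\frac{1-a}4m_x-\frac a6\binom{m_x}2. \tag{1}$$
For a finite occupied set $\xi$, let $Q$ be the number of adjacent pairs and $W=\sum_{x\in\xi}\binom{m_x}2$. The whole population gives birth at rate $|\xi|-Z$, where
$$Z=\frac{1-a}2Q+\frac a6W.$$
The mean field equation is $\dot\rho=\rho[(1-\rho)(1+a\rho)-r]$. Its transition is continuous at $r=1$ for $a\le1$, and its tricritical point is $a=1$, that is, $k=p_{\rm b}$.

Let $P_t(\xi)$ be the probability of survival to time $t$ from $\xi$. Put $q_t=P_t(\{0\})$ and $r_{\rm c}=\sup\{r:q_\infty>0\}$. In the usual construction from Poisson marks, the process increases with the initial set and with $a$, and decreases with $r$. A single seed can fill any finite set, so survival from some finite set implies $q_\infty>0$.

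We write $\mathcal L$ for the generator, $\mathcal L_0$ for its stirring part, $\hat e$ for a unit vector, and $\Delta f(x)=\sum_{y\sim x}[f(y)-f(x)]$. We write $B_t$ for the linear birth-death process with rates $1$ and $r$ per individual. Constants $C$ are independent of $D$.

We use three standard facts [12,13]. On even functions of the separation $w$ of two stirred particles, $\mathcal L_0$ acts as $2D\Delta$ with the jump to $w=0$ omitted.

(F1) The Green function $g_\mu=(\mu-\Delta)^{-1}\delta_0$ satisfies $0\le g_\mu\le g_\mu(0)$ and $\sum_wg_\mu(w)=1/\mu$. For fixed $w$ and small $\mu$, $g_\mu(w)=\frac1{4\pi}\ln\frac1\mu+O(1)$. Since $g_\mu(0)-g_\mu(\hat e)=\frac14[1-\mu g_\mu(0)]$,
$$\mathcal L_0g_\mu=2D\mu g_\mu-\tfrac D2[1-\mu g_\mu(0)]\mathbf 1_{|w|=1}.$$

(F2) The potential kernel $h$ is harmonic off the origin, with $h(0)=0$, $h(\hat e)=1$ and $h(w)=\frac2\pi\ln|w|+\text{const}+O(|w|^{-2})$. Hence $\mathcal L_0h=2D\,\mathbf 1_{|w|=1}$.

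(F3) Under stirring alone, the probability that several sites are all occupied is at most the product of their occupation probabilities. So at time $t$ a given pair has a given separation with probability at most $C/(1+Dt)$, and a given triple is connected with probability at most $C/(1+Dt)^2$.

**Theorem 1.** *Fix $a\ge0$ and let $D\to\infty$. If $a\le1$, then*
$$r_{\rm c}=1-(1-a)\varepsilon+o(\varepsilon). \tag{2}$$
*If $a>1$, then $r_{\rm c}\le1+a$ and $\liminf r_{\rm c}\ge1+2(a-1)^2/(9a)$.*

For $a=0$ the birth rate in units of the death rate is $\lambda=1/r$, and Eq. (2) gives the constant $1/(2\pi)$.

The case $a>1$ is an application of known results. The upper bound holds because $b\le1+a$. The block construction of Refs. [4,14], with the spreading theorem of Ref. [15], gives survival from a finite set for large $D$ when the reaction term is bistable, with zeros $0<\rho_-<\rho_+<1$, and has positive integral over $[0,\rho_+]$. For our cubic this means $\rho_+>2\rho_->0$, or $1<r<1+2(a-1)^2/(9a)$.

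For $a=1$ we have $b\le1$, so $r_{\rm c}\le1$, and the other bound follows from the case $a<1$ by monotonicity. We therefore take $a<1$ and $r=1-\theta\varepsilon$ with $\theta>0$ fixed.

*Proof of extinction for $\theta<1-a$.* Choose $\theta'<1-a$ and $\kappa\in(0,1)$ with $(1-\kappa/2)\theta'>\theta$. Put $S=D^{1-\kappa}$ and $g=g_\mu$ with $\mu=1/(2DS)$. Both $g(0)$ and $g(\hat e)$ are then asymptotic to $(1-\kappa/2)D\varepsilon$.

Start from any finite set, and let the exchanges carry the particles. Let $\zeta_t$ be the family descended from one initial particle. Write $\nu=|\zeta|$ and $V=\sum_{\{x,y\}\subset\zeta}g(x-y)$, and let $J$ count the members that have an occupied neighbor of any family. The sum $\sum_{x\in\zeta}m_x$ is at least $2Q(\zeta)$ and at least $J$. So Eq. (1) gives
$$\mathcal L\nu\le\theta\varepsilon\nu-\tfrac{\theta'}2Q(\zeta)-cJ,\qquad c=\tfrac14(1-a-\theta').$$

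The births and death of an isolated member contribute at least $g(\hat e)$ to $\mathcal LV$, because $r\le1$ and $\Delta g\ge0$ off the origin. Those of any other member contribute at least $-(\nu-1)g(0)$. With (F1),
$$\mathcal LV\ge V/S-\tfrac D2Q(\zeta)+g(\hat e)\nu-g(0)\nu J.$$
The terms in $Q$ cancel in $\Psi=\nu-\theta'V/D$. Thus, for some $c'>0$, any fixed integer $j\ge0$ and large $D$,
$$\mathcal L\Psi+\frac{\nu-\Psi}S\le-c'\varepsilon\nu+J(\varepsilon\nu-c)\le-c'\varepsilon\nu+C\varepsilon^{j+1}\nu^{j+2}.$$

Since $b\le1$, $\nu_t$ is dominated by $B_t$, and $\mathbf EB_t^p\le C_p(1+t)^{p-1}e^{p\theta\varepsilon t}$. Take expectations above and integrate against $e^{-t/S}$, noting that $\varepsilon S\to0$. The mean family size $\bar\nu$ at an independent exponential time of mean $S$ then satisfies
$$(1+c'\varepsilon S)\,\bar\nu\le1+CS(\varepsilon S)^{j+1}.$$
For $j>1/\kappa$ the last term is $o(\varepsilon S)$. Hence $\bar\nu\le1-c'\varepsilon S/2$ for large $D$, uniformly in the initial set. Summing over families and iterating shows that the population dies out. ∎

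*Proof of survival for $\theta>1-a$.* We show that a well-spread population of order $1/\varepsilon$ reproduces itself in two neighboring boxes.

*Step 1: the boxes.* Put $\gamma=\theta-(1-a)$ and $I_j=[-1,1]^2+(2j,0)$. Take a smooth nonzero $\chi$ with $0\le\chi\le\mathbf 1_{I_1}$. Fix $T$ so large that $e^{T(\nabla^2+\gamma)}\chi\ge4$ on $I_0$, and put $M=2e^{\theta T}$. Multiplying $e^{(T-s)(\nabla^2+\gamma)}\chi$ by a sufficiently distant smooth cutoff gives a function $F_s\ge0$, $0\le s\le T$, supported in some $[-R,R]^2$, with
$$F_0\ge4\text{ on }I_0,\qquad F_T\le\mathbf 1_{I_1},\qquad(\partial_s+\nabla^2+\gamma)F\ge-\frac1{MT}.$$

For a constant $K$ to be chosen last, set
$$\ell=\lceil\sqrt{D/\varepsilon}\,\rceil,\quad N=\lceil K/\varepsilon\rceil,\quad t_0=\frac1{\varepsilon\ln D},\quad t_1=\frac T\varepsilon,\quad f_t(x)=F_{\varepsilon t}(x/\ell).$$
Below, $C$ and $o(1)$ may depend on $K$, while $C_0$ does not.

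We delete every particle as soon as it lands outside $[-2R\ell,2R\ell]^2$. For $0<|w|\le8R\ell$ define
$$G(w)=\frac{L-h(w)}{4D},\qquad L=1+\max_{|w|\le8R\ell}h(w).$$
By (F2), $G(\hat e)\sim\varepsilon$ and, for $w'\sim w$,
$$\frac1{4D}\le G(w)\le\min\Big(2\varepsilon,\ \frac CD\ln\frac{C\ell}{|w|}\Big),\qquad|G(w)-G(w')|\le\frac C{D|w|}. \tag{3}$$
Now let $V=\sum_{\{x,y\}\subset\xi}G(x-y)$ and $U(x)=\sum_{y\in\xi\setminus x}G(x-y)$.

Call a set *good for $I_j$* if it consists of $N$ sites of $\ell I_j$ and has $V\le N/\sqrt{\ln D}$. Such sets exist, since a regular grid has $V\le CN^2/D$. We claim that if $\xi_0$ is good for $I_0$, then $\xi_{t_1}$ contains a set good for $I_1$ with probability at least $1-C_0/K-o(1)$.

Let $\tau$ be the first time that $|\xi_t|\ge MN$, or $t_1$ if that is earlier. For $B_0=N$, the martingale $e^{-\theta\varepsilon t}B_t$ has variance at most $2N/(\theta\varepsilon)$. Kolmogorov's inequality gives $\mathbf P(\tau<t_1)\le2/(\theta K)$. Up to time $\tau$ we have $\varepsilon|\xi|\le C$ and $U\le C$.

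*Step 2: the drift.* Put $X=\sum_{x\in\xi}f(x)$. Let $V_f$ and $Q_f$ be $V$ and $Q$ with each pair weighted by the value of $f$ at its midpoint. Deletions leave $X$ unchanged and lower $V_f$, so they only help in what follows.

We have $\mathcal L_0X=D\sum_{x\in\xi}\Delta f(x)$ and $D\Delta f=\varepsilon\nabla^2F+o(\varepsilon)$. Also, $f$ varies by $O(1/\ell)=o(\varepsilon)$ between neighbors. Hence Eq. (1) gives, before time $\tau$,
$$(\partial_t+\mathcal L)X\ge(1-a)\big(\varepsilon X-\tfrac12Q_f\big)-\varepsilon N/T-CW-o(1). \tag{4}$$

Let $d_{xy}$ be the change in $V_f$ when the particle at $x$ moves to an empty neighbor $y$. In the plane $\sum_{z\in\xi\setminus x}|x-z|^{-1}\le C\sqrt{|\xi|}$, so Eq. (3) gives
$$|d_{xy}|\le C\big(1/\ell+\sqrt N/D\big). \tag{5}$$
The two moves that change the separation of a pair in the same way shift its midpoint in opposite directions. The first derivatives of $f$ therefore cancel, and (F2) gives
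$$\mathcal L_0V_f=D\sum d_{xy}=-\tfrac12Q_f+O(\varepsilon V).$$

The death of $x$ removes from $V_f$ an amount $U_f(x)\in[0,C_0U(x)]$. A birth from $x$ onto $y$ adds $f(\frac{x+y}2)G(\hat e)+U_f(x)+d_{xy}$. As $b\le1$, the first of these terms contributes at most $\varepsilon X+o(1)$ to the drift. The second, together with the deaths, contributes at most $C\varepsilon V$. The third contributes $\mathcal L_0V_f/(4D)+o(1)Q$, by Eq. (5) and the form of the birth rate. Since $|\partial_tV_f|\le C\varepsilon V$, we obtain
$$(\partial_t+\mathcal L)V_f\le\varepsilon X-\tfrac12Q_f+C\varepsilon V+o(1)(1+Q). \tag{6}$$
This also holds for $f\equiv1$. For $Y=X-(1-a)V_f$, the leading terms in Eqs. (4) and (6) cancel:
$$(\partial_t+\mathcal L)Y\ge-\varepsilon N/T-C(W+\varepsilon V)-o(1)(1+Q). \tag{7}$$

*Step 3: the error terms.* We first show that for $j=2,3$, distinct sites $x_1,\dots,x_j$ and $t_0\le t\le t_1$,
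$$\sum_z\mathbf P(x_1+z,\dots,x_j+z\in\xi_t)\le CN\varepsilon^{j-1}. \tag{8}$$
Choose $\alpha>0$ with $b(1)e^{2\alpha}\le1$. Put $u_0(y)=\sum_ie^{-\alpha|y-x_i-z|}$ and $u_s=e^{s(D+1/4)\Delta}u_0$. Then $\|u_s\|_1\le C$ and $\|u_s\|_\infty\le C/(1+Ds)$, and neighboring values of $u_s$ differ by a factor of at most $e^\alpha$. So the birth rate from $x$, weighted by $u$ at the target, is at most $u(x)+\frac14\Delta u(x)$. This is an equality for isolated particles, and follows from $b(m_x)\le b(1)$ for the others.

Let $e_j(\xi)$ be the $j$th elementary symmetric polynomial in the values $u(x)$, $x\in\xi$. Restoring the two blocked jumps of an adjacent pair $x,y$ adds
$$D[u(x)-u(y)]^2e_{j-2}(\xi\setminus\{x,y\})\ge0$$
to $\mathcal L_0e_j$, as in the proof of (F3) [12]. A birth from $x$ onto $y$ adds $u(y)[e_{j-1}(\xi\setminus x)+u(x)e_{j-2}(\xi\setminus x)]$ to $e_j$. Therefore
$$\mathcal Le_j\le(D+\tfrac14)\sum_{x\in\xi}\Delta u(x)\,e_{j-1}(\xi\setminus x)+j\theta\varepsilon e_j+(j-1)\|u\|_\infty e_{j-1}.$$
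Let $y_j(s)=\mathbf Ee_j(\xi_s)$, evaluated with $u=u_{t-s}$. For $j=1,2,3$,
$$\dot y_j\le j\theta\varepsilon y_j+(j-1)\|u_{t-s}\|_\infty y_{j-1}.$$
Here $\int_0^t\|u_s\|_\infty ds\le C\varepsilon$, $y_j(0)\le y_1(0)^j$ and $y_1(0)\le CN/(Dt_0)\le C\varepsilon$. It follows that $y_j(t)\le C\varepsilon^{j-1}y_1(0)$. The probability in Eq. (8) is at most $y_j(t)$, and $\sum_zy_1(0)\le CN$, which proves Eq. (8).

For $t_0\le t\le t_1$ we deduce
$$\mathbf EW(\xi_t)\le C\varepsilon,\qquad\mathbf E[V(\xi_t);\,t\le\tau]\le CN\frac{\ln\ln D}{\ln D}. \tag{9}$$
For the second bound, Eqs. (3) and (8) show that pairs closer than $\ell/\ln D$ contribute at most $CN\varepsilon^2\ell^2/\ln^2D\le CN/\ln D$. There are at most $CN^2$ other pairs, each with $G\le C\ln\ln D/D$.

Next, Eq. (6) with $f\equiv1$ gives $\mathbf E\int_0^{t\wedge\tau}Q\,ds\le C[V(\xi_0)+t]$. This is $O(N)$ for $t=t_1$ and $o(N)$ for $t=t_0$. On $[0,t_0]$ we use $W\le3Q$ and $\varepsilon V\le C$, and afterwards we use Eq. (9). The last two terms of Eq. (7), integrated up to $\tau$, thus have mean $o(N)$.

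*Step 4: the fluctuations.* Each particle gives birth or dies at rate at most $2$, changing $Y$ by at most $C_0[1+U(x)]$. Since $\sum_xU(x)^2\le CV$, these events produce quadratic variation at rate at most $C_0N+CV$. By Eq. (5), stirring produces it at rate at most $CDN(\ell^{-2}+N/D^2)=o(N)$. The martingale part of $Y_\tau$ therefore has variance at most
$$C_0Nt_1+o(N^2)\le[C_0/K+o(1)]N^2.$$

Initially $Y\ge4N-o(N)$, and the first term of Eq. (7) costs at most $N$. By the inequalities of Chebyshev and Markov, outside an event of probability $C_0/K+o(1)$,
$$\tau=t_1,\qquad X_{t_1}\ge Y_{t_1}\ge N,\qquad V(\xi_{t_1})\le N/\sqrt{\ln D}.$$
Then $\ell I_1$ holds at least $N$ particles, and any $N$ of them form a good set. This proves the claim, and by symmetry it holds for $I_{-1}$ too.

Both events depend only on the marks in a space-time box whose size, in units of $\ell$ and $t_1$, is fixed by $R$. The comparison theorem with oriented percolation [14, Sec. 4] gives survival once their failure probability is below a threshold depending only on $R$. We achieve this by taking $K$ large and then $D$ large. ∎

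***Cluster Geometry:*** We now turn to the dependence on initial size, starting with relations that hold at all rates. Start from one seed, and let $\sigma$ be the first time that the population is $0$ or $n$. Let $\pi_n=\mathbf P(|\xi_\sigma|=n)$. Let $P_t(n)$ be the mean of $P_t(\xi_\sigma)$ given $|\xi_\sigma|=n$. This is the survival probability of a cluster grown to size $n$ by the dynamics. For $n=1,2$ the clusters are the single site and the adjacent pair, exactly as in Ref. [3].

**Theorem 2.** *For all $r>0$, $a\ge0$ and $D\ge0$ the following hold.*

*(i) At every time,*
$$\frac{P_t(2)}{P_t(1)}=1+r+\frac{d\ln q_t}{dt}. \tag{10}$$

*(ii) If $q_{t+1}/q_t\to1$, then $P_t(n)/P_t(1)$ converges as $t\to\infty$ to*
$$\Phi(n):=\frac1{\pi_n}=\frac{1+r+\dots+r^{n-1}}{1-\mathbf E\int_0^\sigma r^{|\xi_s|}Z(\xi_s)\,ds}. \tag{11}$$

*(iii) Suppose that, from one seed, $q_t=t^{-\delta'+o(1)}$ and $\mathbf E|\xi_t|=t^{\eta+o(1)}$. If $\omega\ge1$ and $P_t(\xi)\le C|\xi|^\omega q_t$ for all $t$ and all finite $\xi$, then $\omega(\delta'+\eta)\ge\delta'$. In particular, a linear bound is impossible when $\eta<0$.*

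*Proof.* Part (i) is the backward equation $\dot q_t=P_t(2)-(1+r)q_t$, whose stationary form is familiar for the contact process [12].

For (ii), condition on survival to time $t+s$. This multiplies each transition rate by the ratio of the survival probabilities after and before the transition. By monotonicity, births become faster and deaths slower. Before $\sigma$, births thus occur at rate at least $\frac14$ and deaths at rate at most $rn$. So $\sigma>s$ has conditional probability at most $Ce^{-cs}$, with constants independent of $t$. Since $\pi_nP_t(n)$ is the probability of survival to time $\sigma+t$,
$$(1-Ce^{-cs})\,q_{t+s}\le\pi_nP_t(n)\le q_t.$$
Divide by $q_t$, and let $t\to\infty$ and then $s\to\infty$. The second expression in Eq. (11) follows by optional stopping from $\mathcal L(1+r+\dots+r^{|\xi|-1})=-r^{|\xi|}Z$.

For (iii), note that $P_t(\xi)\le P_t(\xi)^{1/\omega}\le(Cq_t)^{1/\omega}|\xi|$. Hence $q_{2t}=\mathbf EP_t(\xi_t)\le(Cq_t)^{1/\omega}\mathbf E|\xi_t|$, and we compare exponents. ∎

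The hypothesis of (ii) holds whenever $q_t\sim Ct^{-\delta'}$, and also throughout the active phase. Moreover $\pi_n$ is continuous in $r$, because the number of jumps before $\sigma$ has a geometric tail. So, with no scaling assumption, $\Phi(n)$ at $r_{\rm c}$ is the limit of $P_\infty(n)/P_\infty(1)$ as $r\uparrow r_{\rm c}$.

In particular $\Phi(2)=1+r$. The values at $n=0,1,2$ are collinear only on the mean field line $p_{\rm d}=k/(1+k)$, whatever the order of the transition. The critical points published in Ref. [3] for $p_{\rm b}=0.5$ give:

| $k$ | 0.12 (tricritical) | 0.5 | 0.75 | 1 |
|---|---|---|---|---|
| $p_{\rm d}$ | 0.1502195 | 0.30302 | 0.36765 | 0.41626 |
| $\Phi(2)$ | 2.473 | 1.870 | 1.775 | 1.713 |

The dependence is therefore superlinear at the reported tricritical point. The finite horizon of 200 steps used there, about $t=20.4$ in our units, does not account for the difference. By Eq. (10), a ratio of 2 would need a local decay exponent near $9.6$, against the measured $\delta'=1.36$.

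Part (iii) shows that the failure is more than a constant factor. The tricritical exponents $\delta'=1.36$, $\eta=-0.487$ of Ref. [3] require $\omega\gtrsim1.56$. Those of Ref. [2], $\delta'=1.218$ and $\eta=-0.353$, require $\omega\gtrsim1.41$.

When reproduction is slow, however, linearity does single out $k=p_{\rm b}$. At a fixed horizon we use $H_t(\xi)=-\ln[1-P_t(\xi)]$. This agrees with $P_t$ to first order when $P_t$ is small, and removes the saturation that even independent particles show.

**Theorem 3.** *Fix $a\ge0$ and $n\ge2$, and let $D\to\infty$.*

*(i) Fix $t>0$ and any set $\xi$ of $n$ sites. If $r$ stays in a compact subset of $(0,\infty)$, for instance $r=r_{\rm c}$, then*
$$H_t(\xi)=nH_t(\{0\})-\frac{1-a}2\binom n2q_t\,\varepsilon+o(\varepsilon). \tag{12}$$

*(ii) At $r=r_{\rm c}$,*
$$\Phi(n)=\begin{cases}n-\dfrac{1-a}2\left[\dbinom n2+1\right]\varepsilon+o(\varepsilon),&a\le1,\\[3mm] 1+r_{\rm c}+\dots+r_{\rm c}^{\,n-1}+O(\varepsilon),&a>1.\end{cases} \tag{13}$$

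*In both cases the dependence on $n$ is sublinear for $k>p_{\rm b}$ and superlinear for $k<p_{\rm b}$. It is linear up to $o(\varepsilon)$ if and only if $k=p_{\rm b}$.*

The reason is that each new pair spends a time close to $\varepsilon$ in contact, during which its birth rate is changed by $(a-1)/2$. The following lemma makes this precise.

**Lemma.** *Start $\xi_s$ from a fixed set of $n_0$ sites and $B_s$ from $n_0$, with $r$ in a compact subset of $(0,\infty)$. Let $\tau$ be a constant or, for each process, the time at which its size leaves $\{1,\dots,n-1\}$. Let $\varphi(s,j)$ be bounded and Lipschitz in $s$, uniformly in $j$ and $D$. Then*
$$\mathbf E\int_0^\tau\varphi(s,|\xi_s|)Z(\xi_s)\,ds=\frac{1-a}2\,\varepsilon\left[\binom{n_0}2\varphi(0,n_0)+\mathbf E\sum_s\varphi(s,B_s)\right]+o(\varepsilon),$$
*where the sum runs over the birth times $s<\tau$ of $B$.*

*Proof.* Trigger the reactions by a clock ringing at rate $\beta|\xi|$, where $\beta=1+a+r$, with some rings having no effect. The number of rings before $\tau$ has moments of all orders bounded uniformly in $D$. For constant $\tau$ this follows by comparison with a Yule process. For the exit time it holds because each ring is a death with probability $r/\beta$. We may therefore sum error bounds over the rings, even with factors polynomial in the population size.

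Between rings there is only stirring, for an independent exponential time. By (F3), each such interval contributes $O(1/D)$ to the mean integral of $W$, and the probability that two particles are adjacent at its end is $O(\varepsilon)$. Thus $W$ is negligible, and $|\xi_s|$ can be coupled to equal $B_s$ up to $\tau$ with probability $1-O(\varepsilon)$.

It remains to treat $Q$. Consider a pair with separation $w$ at the start of an interval with $j$ particles. By (F1), its mean contact time during the interval is
$$\frac{2g_\mu(w)}{D[1-\mu g_\mu(0)]},\qquad\mu=\frac{\beta j}{2D}.$$
This is at most $C\varepsilon$, has a bounded sum over $w$, and is asymptotic to $\varepsilon$ for fixed $w$ and $j$. By (F3), only $O(\ln\ln D/D)=o(\varepsilon)$ of it accrues later than $1/\ln D$ after the start. So $\varphi$ may be evaluated at the start of the interval. Intervals starting within $1/\ln D$ of a constant $\tau$ have expected number $o(1)$ and can be ignored. The initial pairs in the first interval, and each parent and child in the interval after the birth, now give the stated terms.

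In every other case, the separation of the pair is within one step of that of a pair stirred throughout the preceding interval. If that interval had length $s'$, then (F3) bounds the mean contact time by $C\min(\varepsilon,1/(Ds'))$. Averaging over $s'$ gives $O(\ln\ln D/D)=o(\varepsilon)$. ∎

*Proof of Theorem 3.* Let $v_t=\mathbf P(B_t=0\mid B_0=1)$, so that $\dot v=(1-v)(r-v)$. Then $(\mathcal L-\partial_t)v_t^{|\xi|}=(1-v_t)v_t^{|\xi|}Z$, which gives the exact formula
$$1-P_t(\xi)=v_t^n+\mathbf E\int_0^t(1-v_{t-s})\,v_{t-s}^{|\xi_s|}\,Z(\xi_s)\,ds.$$
Apply the Lemma. The mean of the sum over births is
$$\int_0^t(1-v_{t-s})\,v_{t-s}\,\mathbf E\big[B_sv_{t-s}^{B_s}\big]\,ds=nv_t^{n-1}c_t,$$
with $c_t$ independent of $n$, because the $n$ families of $B$ are independent. Hence
$$1-P_t(\xi)=v_t^n\left\{1+\frac{1-a}2\,\varepsilon\left[\frac{nc_t}{v_t}+\binom n2(1-v_t)\right]\right\}+o(\varepsilon).$$
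Take logarithms and subtract $n$ times the formula for one site. Since $1-v_t=q_t+O(\varepsilon)$, this proves Eq. (12).

For (ii), apply the Lemma to Eq. (11) with $n_0=1$ and $\varphi=r^j$ for $j<n$. The denominator is $1+O(\varepsilon)$, which settles $a>1$. In that case $r_{\rm c}-1$ is bounded below by a positive constant, by Theorem 1.

For $a\le1$, Eq. (2) makes the numerator $n-(1-a)\binom n2\varepsilon+o(\varepsilon)$. The jump chain of $B$ tends to a simple random walk started at $1$, which visits $j$ on average $2(n-j)/n$ times before reaching $0$ or $n$. The mean number of births strictly before the exit therefore tends to
$$\sum_{j=1}^{n-2}\frac{n-j}n=\frac1n\left[\binom n2-1\right].$$
So the denominator is $1-\frac{1-a}{2n}\big[\binom n2-1\big]\varepsilon+o(\varepsilon)$, and Eq. (13) follows. ∎

***Conclusion:*** We have related the size dependence of the survival probability exactly to the position of the critical line and to the contacts between particles. At the tricritical point reported in Ref. [3] the dependence is superlinear. For slow reproduction, the sign of the departure from linearity changes at $k=p_{\rm b}$, for every cluster size. In the original parameters, as $k\to0$ with $p_{\rm b}/k\le1$ fixed,
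$$\Phi(2)=2-\frac2\pi(k-p_{\rm b})\ln\frac1k+o\Big(k\ln\frac1k\Big).$$

Our statements about $p_{\rm b}=0.5$ combine Theorem 2 with published numerical estimates. We have not proved the order of the lattice transition, so the tricritical point in Theorem 3 is the mean field one. Eq. (12) holds for every cluster shape, while Eq. (13) averages over grown clusters. Extending Eq. (13) to individual shapes remains open, as does proving that large clusters attain the exponent $\delta'/(\delta'+\eta)$.
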